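# Split Jacobians of genus 2 in every degree and every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin and Doerksen classified the optimally $(4,4)$-split principally polarized abelian surfaces over fields $k$ with $\operatorname{char}k\nmid 6$ and $\#k>5$. We classify the optimal $(n,n)$-splittings for every $n\ge3$ over every field, including fields whose characteristic divides $n$. A linear system decides whether the glued surface is a Jacobian. If it is, the equation of the curve, with the correct twist, is the characteristic polynomial of an explicit $2\times2$ matrix, and an eigenvector gives both elliptic covers. For $n=4$ we also give a complete list with free parameters over every field.

## 1. Introduction

Let $k$ be a field and let $J$ be a principally polarized abelian surface over $k$. An *optimal $(n,n)$-splitting* of $J$ is an isogeny
$$\pi:A=E_1\times E_2\to J$$
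that pulls the polarization back to $n$ times the product polarization, and whose kernel is the graph $\Gamma$ of an isomorphism of group schemes $\alpha:E_1[n]\to E_2[n]$. The isomorphisms that occur are exactly the anti-isometries for the Weil pairing. We allow $\pi$ to be inseparable.

### Previous results

- For $n=4$, Bruin and Doerksen [BD, Theorem 1.1] list all such $J$ when $\operatorname{char}k\nmid6$ and $\#k>5$. Their list has two families of Jacobians and three families of products or Weil restrictions. The generic complex family is due to Bolza [Bo].
- Explicit gluing formulas are known for $n=2$ with $\operatorname{char}k\ne2$ [HLP], and for $n=3$ with $\operatorname{char}k\nmid6$ [BHLS, Dj].
- In characteristic $0$, Kumar [Ku] computed birational models of the moduli surfaces, with tautological curves, for $n\le11$. Birational models of the surfaces are also known for $n=12,13,17$ [Fr, Fi]. Shaska [Sh] found the degree of the split locus in Igusa invariants for all $n$.
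- For general $n$, Frey and Kani [FK] describe the gluing abstractly, and Kani [Ka] determines when the result is geometrically a product. Theta-function algorithms [LR, CE] compute isogenies of degree prime to the characteristic.

For $n\geq 6$ the moduli surface is not unirational in characteristic $0$ [KS], so there is no finite list with free parameters. Our general classification is therefore indexed by $(E_1,E_2,\alpha)$.

### The construction

Put
$$M=\mathcal O((n+1)O_1)\boxtimes\mathcal O((n+1)O_2),\qquad \mathcal L=H^0(A,M).$$
If $u_j,v_j$ are Weierstrass coordinates on $E_j$, then the bases $1,u_j,v_j,u_j^2,u_jv_j,\dots$ identify $\mathcal L$ with the space of $(n+1)\times(n+1)$ matrices. Fix a trivialization of $M$ near $\Gamma$. Let
$$\mathcal S=H^0(A,I_\Gamma^2M)\subset\mathcal L$$
be the space of forms that vanish doubly on $\Gamma$. Let $x$ be an indeterminate.

The construction is simplest when $2n\neq 0$ in $k$. Let $\partial_j$ be a nonzero invariant derivation on $E_j$, and set
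$$\Lambda=\{F\in\mathcal L\otimes k(x):\ F=(\partial_1+x\partial_2)F=0\text{ on }\Gamma\}.$$
This imposes $2n^2$ conditions on $(n+1)^2$ unknowns. Nevertheless, we prove that if $\mathcal S=0$, then $\Lambda$ has dimension $2$ and there is a unique operator $Y$ on $\Lambda$ with
$$(\partial_1+x\partial_2)^2F+\partial_2(YF)=0\quad\text{on }\Gamma.\tag{1}$$
Moreover $Y^2$ is a scalar $f(x)$, and $J$ is the Jacobian of $y^2=f(x)$.

Here is the construction in any characteristic. Choose local parameters $t_j$ at $O_j$ and put $t=t_1\circ[n]$. Let $X_m\subset E_1$ be the subscheme defined by the $m$-th power of the ideal of $E_1[n]$. The ring $R=\mathcal O(X_3)$ is free of rank $n^2$ over $k[t]/(t^3)$. Choose an extension $\tilde\alpha:X_3\to E_2$ of $\alpha$ satisfying
$$\tilde\alpha(P+T)=\tilde\alpha(P)+\alpha(T)\quad\text{on }X_3\times E_1[n].\tag{2}$$
Such an extension exists and is found by linear algebra (Lemma 5). Write $[s]$ for the formal point of $E_2$ with $t_2=s$. For $F\in\mathcal L$, expand
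$$F(P,\tilde\alpha(P)+[s])\equiv F_0+F_1s+F_2s^2\pmod{s^3},\qquad F_i\in R.$$
Define
$$\Lambda=\{F\in\mathcal L\otimes k(x):\ F_0+xtF_1\equiv0\bmod t^2\},$$
and define linear maps $\mu,\nu:\Lambda\to(R/tR)\otimes k(x)$ by
$$\mu(F)=F_1\bmod t,\qquad t^2\nu(F)=F_0+xtF_1+x^2t^2F_2.$$

**Theorem 1.** *Let $k$ be any field, let $n\ge3$, and let $\pi:E_1\times E_2\to J$ be an optimal $(n,n)$-splitting. Then $J$ is the Jacobian of a smooth genus $2$ curve if and only if $\mathcal S=0$.*

**(a)** *Suppose $\mathcal S\ne0$. Then there are finite subgroup schemes $G,G'$ of $E_1$ with $G\cap G'=0$ and $|G|+|G'|=n$ such that one of the following holds.*

- *Both are defined over $k$, $J\cong E_1/G\times E_1/G'$, and $E_2\cong E_1/(G+G')$.*
- *They are conjugate over a separable quadratic extension $K$, $J\cong\operatorname{Res}_{K/k}(E_{1,K}/G)$, and $E_2$ is the twist of $E_1/(G+G')$ by $K$.*

*Every such pair $G,G'$ occurs.*

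**(b)** *Suppose $\mathcal S=0$. Then $\dim\Lambda=2$, and there is a unique $Y\in\operatorname{End}(\Lambda)$ with $\nu+\mu Y=0$. Its characteristic polynomial has the form*
$$\det(y-Y)=y^2+h(x)y-f(x),\qquad h,f\in k[x],\quad\deg h\le3,\quad\deg f\le6.$$
*The curve $C:y^2+hy=f$ is smooth of genus $2$, and $J\cong\operatorname{Jac}(C)$ over $k$ as polarized varieties.*

*An eigenvector of $Y$ for the eigenvalue $y$, viewed as a matrix over $k(C)$, has rank $n$. Its left and right kernels are spanned by $(1,u_j,v_j,\dots)\circ\varphi_j$ for $j=1,2$ respectively, where the $\varphi_j:C\to E_j$ are covers of degree $n$ over $k$ with $\varphi_1^*+\varphi_2^*=\pi$.*

For $n=4$ we can eliminate $\alpha$.

**Theorem 2.** *Let $k$ be any field and $E/k$ an elliptic curve. A principally polarized abelian surface $J/k$ has an optimal $(4,4)$-splitting with first factor $E$ if and only if either $J$ is as in Theorem 1(a) with $n=4$ and $E_1=E$, or $J\cong\operatorname{Jac}(C)$ with $(C,E)$ isomorphic to a pair below. In each case $a,b,c,d\in k$, and $(U,V)$ is the corresponding cover of degree $4$.*

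**(A)** *$\operatorname{char}k\ne2$. Put $p=x^3+ax^2+b$, $q=x^2+c$, $r=x^3+2ax^2-3cx+4b-2ac$, and*
$$\begin{aligned}
g(U)={}&256\big((b-ac)^2+c^3\big)U^3+32(4a^2b-4a^3c-9bc-3ac^2)U^2\\
&+(16a^4+144ab-24a^2c-27c^2)U+4a^3+27b,\\[3pt]
f(x)={}&(4a^3+27b)x^6+(36ab-24a^2c-27c^2)x^5\\
&+(20a^2b-8a^3c-15ac^2+36bc)x^4+(40b^2-8abc-8a^2c^2-14c^3)x^3\\
&+(32ab^2-24a^2bc+4a^3c^2+2ac^3-9bc^2)x^2\\
&+(8b^2-4abc-c^3)(3cx+2b-ac).
\end{aligned}$$
*Require that $d\ne0$, that $g$ be separable of degree $3$, and that $f$ be separable of degree $5$ or $6$. Then*
$$C:dy^2=f(x),\qquad E:dV^2=g(U),\qquad(U,V)=(p/q^2,\ yr/q^3).$$

**(B)** *$\operatorname{char}k=2$ and $E$ is ordinary. Put $m=ax^2+x+b$ and $N=1+b(a+1)^2$. Require $ab(a+1)N\ne0$. Then*
$$C:y^2+my=(ax^2+x+d)m^2+bN(ax+ab+b)^2,$$
$$E:V^2+UV=U^3+(d+ab+b)U^2+bN^3,$$
$$U=\frac{(x^2+b)m}{x^2},\qquad V=U\Big(\frac ym+\frac bx+\frac{bN}{x^2+b}\Big).$$

**(C)** *$\operatorname{char}k=2$ and $E$ is supersingular. Require $ab\ne0$. Then*
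$$C:y^2+by=(ax^2+x)^3+ab^2x+b^2+d,\qquad E:V^2+bV=U^3+ab^2U+d,$$
$$U=ax^2+x+b^2/x^2,\qquad V=y+b^3/x^3.$$

### What is new

To my knowledge, the criterion $\mathcal S=0$ and Theorem 1(b) are new, even in characteristic $0$. They hold for every $n\geq3$, need no field extension or theta structure, and have no exceptional locus. I make no claim of better running time than [LR, CE].

Theorem 2 removes all hypotheses on the field from [BD, Theorem 1.1], and it replaces their two Jacobian families by the single family (A). That family is a renormalization of Bolza's, as corrected in [BD, Appendix A]. What is new about it is its completeness whenever $\operatorname{char}k\ne2$. Families (B) and (C) appear to be new.

The description in Theorem 1(a) is an arithmetic form of Kani's criterion [Ka]. The idea of recovering a curve from finite subschemes of its Jacobian appears in [GL], and finite subschemes of theta translates are studied in [Ma]. The use of Weierstrass points in §4 follows [Kuh, FK].

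## 2. Preliminaries

Write $g^\dagger$ for the dual of a homomorphism $g$ between principally polarized varieties. Write $\equiv$ for numerical equivalence of divisors, and put $\Theta_A=\{O_1\}\times E_2+E_1\times\{O_2\}$.

We use two standard results over an algebraically closed field of any characteristic.

- **Theta groups** [Mu, §23]. A line bundle descends along an isogeny exactly when the kernel is an isotropic subgroup for the commutator pairing of its theta group scheme. For a line bundle of degree $n$ on an elliptic curve $E$, this is the Weil pairing $e_n$ on $E[n]$, which is perfect.
- **Weil's theorem** [We]. A theta divisor on a principally polarized abelian surface is either a smooth genus $2$ curve, and the surface is its Jacobian, or two elliptic curves meeting transversally once, and the surface is their product.

**Lemma 3.** *Let $i:E\to J$ be a closed embedding of an elliptic curve with $i^\dagger i=n$. Then $i^\dagger$ is smooth, its kernel $E'$ is an elliptic curve isomorphic to $J/E$, and $E\times E'\to J$ is an optimal $(n,n)$-splitting. Every optimal splitting arises in this way.*

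*Proof.* The dual of the exact sequence $0\to E\to J\to J/E\to0$ is exact. This gives the assertions about $i^\dagger$ and $E'$. Let $i'$ be the inclusion of $E'$. Then $\ker i'^\dagger=E$, and $i'^\dagger i'$ is a positive integer $n'$. So $E[n]=E\cap E'=E'[n']$, whence $n'=n$. Thus $\pi=i+i'$ satisfies $\pi^\dagger\pi=n$, and its kernel is the graph of an isomorphism.

Conversely, an optimal splitting restricts to closed embeddings $i_j:E_j\to J$ with $i_1^\dagger i_1=n$ and $i_1^\dagger i_2=0$. ∎

**Lemma 4.** *Over any field $k$, the polarized surface $J$ is the Jacobian of a smooth curve over $k$, a product of elliptic curves over $k$, or the Weil restriction of an elliptic curve over a separable quadratic extension.*

*Proof.* The line bundles inducing the polarization form a $J$-torsor over $k$. Those whose nonzero section vanishes at $0$ form a divisor $\Theta$ on this torsor. It is defined over $k$, and over $\bar k$ it is a theta divisor.

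If $\Theta$ is smooth, its inclusion in the torsor induces a $k$-homomorphism $\operatorname{Jac}(\Theta)\to J$. This is an isomorphism of polarized varieties by Weil's theorem. Otherwise the singular subscheme of $\Theta$ is geometrically one reduced point, so it is a $k$-point. Take it as origin. The two components are then elliptic subgroups, either defined over $k$ or conjugate over a separable quadratic extension. ∎

From now on $i_j=\pi|_{E_j}$. Let $D_m\subset E_1$ be the subscheme of length $m$ supported at $O_1$.

**Lemma 5.** *Extensions of $\alpha$ to $X_m$ satisfying (2) correspond bijectively to sections of $i_1^\dagger:J\to E_1$ over $D_m$ through $0$. The graph of the extension is the preimage of the section under $\pi$. An extension to $X_3$ exists over $k$, and it can be found by solving two linear systems in $n^2$ unknowns.*

*Proof.* We have $i_1^\dagger\pi(P,Q)=nP$. Hence $J\times_{E_1}D_m=(X_m\times E_2)/\Gamma$, and $X_m\to D_m$ is an $E_1[n]$-torsor. The correspondence is faithfully flat descent along this torsor.

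Since $i_1^\dagger$ is smooth, every section over $D_m$ extends to $D_{m+1}$. To find the corresponding map, choose any lift $X_{m+1}\to E_2$ of the map on $X_m$. All other lifts differ from it by an element of $(t^m)/(t^{m+1})\otimes\operatorname{Lie}E_2$. Equation (2) is an inhomogeneous linear condition on that element. ∎

## 3. Proof of Theorem 1

### 3.1. Surfaces that are not Jacobians

Suppose that $J$ is not a Jacobian. Over $\bar k$ it has a theta divisor $\Theta$ that is singular at $0$. Then $\pi^*\Theta\equiv n\Theta_A$ vanishes doubly on $\Gamma$. Adding a suitable translate of $\Theta_A$ gives a member of $|M|$. So $\mathcal S\ne0$.

By Lemma 4, $J$ is a product of two elliptic curves over $k$ or over a separable quadratic extension $K$. Write $i_1=(g,g')$ accordingly. The condition $i_1^\dagger i_1=n$ says that $\deg g+\deg g'=n$. The map $i_1$ is a closed embedding exactly when $G=\ker g$ and $G'=\ker g'$ meet trivially. Neither map is zero, since the other would then be an isomorphism and $n$ would be $1$. So the two factors are $E_1/G$ and $E_1/G'$.

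The difference map
$$E_1/G\times E_1/G'\to E_1/(G+G')$$
has kernel $i_1(E_1)$, so its target is $E_2$. In the Weil restriction case, conjugation exchanges the factors and changes the sign of this map. This gives the stated twist. Conversely, Lemma 3 gives a splitting for every pair $G,G'$ as in (a).

It remains to assume that $J=\operatorname{Jac}(C)$, and to prove that $\mathcal S=0$ and that (b) holds.

### 3.2. Arcs at the origin

The section corresponding to $\tilde\alpha$ identifies $J\times_{E_1}D_3$ with $D_3\times E_2$. Choose local parameters $z_1,z_2$ at $0\in J$, with $z_1=t_1\circ i_1^\dagger$ and with $z_2$ restricting to $t_2$ on $D_3\times E_2$. Their values at $\pi(P,\tilde\alpha(P)+[s])$ are $t$ and $s$.

Consider the subschemes of lengths $2$ and $3$ at the origin given by
$$Z_x=V(z_2-xz_1,\ z_1^2),\qquad Z_{x,y}=V(z_2-xz_1-yz_1^2,\ z_1^3).$$
Substituting $s=xt+yt^2$ in the expansion of $F$ shows that $\Lambda$ is the space of forms vanishing on $\pi^{-1}Z_x$. It also shows that, for $F\in\Lambda$,
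$$F\text{ vanishes on }\pi^{-1}Z_{x,y}\iff\nu(F)+y\mu(F)=0.\tag{3}$$
The ideal $I_\Gamma$ is generated by the pullbacks of $z_1,z_2$. So $F\in I_\Gamma^2$ exactly when $t^2\mid F_0$ and $t\mid F_1$. Therefore
$$\ker\mu=\mathcal S\otimes k(x).\tag{4}$$

### 3.3. The arcs of theta translates give a hyperelliptic model

For $c\in C$ put $\Theta_c=\{[p-c]:p\in C\}\subset J$. This curve is smooth at $0$.

Let $w$ be a local coordinate near any point of $C$, and put $\tau=w(p)-w(c)$. Then
$$z_j([p-c])\equiv a_j(c)\tau+b_j(c)\tau^2\pmod{\tau^3}$$
with $a_j,b_j$ regular near that point. The differentials $\eta_j=a_j\,dw$ are the pullbacks of a basis of the invariant differentials on $J$. So they form a basis of $H^0(C,\Omega^1_C)$.

Wherever $a_1\ne0$, the length $3$ subscheme of $\Theta_c$ at $0$ is $Z_{x(c),y(c)}$, where
$$x=\frac{a_2}{a_1}=\frac{\eta_2}{\eta_1},\qquad y=\frac{a_1b_2-a_2b_1}{a_1^3}.$$
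These functions lie in $k(C)$. The first is a hyperelliptic coordinate with polar divisor $K_C=\operatorname{div}\eta_1$. The second lies in $L(3K_C)$.

Now let $\Omega$ be an algebraic closure of $k(C)$, let $c\in C(\Omega)$ be the generic point, and let $c'$ be its image under the hyperelliptic involution $\iota$. The curves $\Theta_c$ and $\Theta_{c'}=-\Theta_c$ are irreducible and distinct. Their intersection number is $2$, and both contain $Z_x$. Hence, as schemes,
$$\Theta_c\cap\Theta_{c'}=Z_x.\tag{5}$$
In particular $y(c)\ne y(c')$, so $y\notin k(x)$. Thus $1,x,x^2,x^3,y$ is a basis of $L(3K_C)$. By the usual Riemann–Roch argument, $C$ has the smooth model
$$y^2+h(x)y=f(x),\qquad\deg h\le3,\quad\deg f\le6.\tag{6}$$

### 3.4. The covers and a basis of $\Lambda$

The restriction of $\mathcal O(\Theta_p)$ to $E_j$ has degree $n$. So there is a $k$-morphism $\varphi_j:C\to E_j$ defined by
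$$i_j^*\mathcal O(\Theta_p)\cong\mathcal O\big((n+1)O_j-\varphi_j(p)\big).$$
Since $\Theta_p$ is the translate of $\Theta_{p_0}$ by $[p_0-p]$, we have $\varphi_{j*}=\pm i_j^\dagger$, with the same sign for both $j$. So $\varphi_j$ is separable of degree $n$, and $\varphi_1^*+\varphi_2^*=\pm\pi$. Composing the identification $J\cong\operatorname{Jac}(C)$ with $-1$ if necessary gives the sign stated in the theorem.

Since $\pi^*\Theta_c\equiv n\Theta_A$, its line bundle is the exterior product of its restrictions to $E_1$ and $E_2$. Hence there is $s_c\in\mathcal L\otimes\Omega$ with
$$\operatorname{div}s_c=\pi^*\Theta_c+\{\varphi_1(c)\}\times E_2+E_1\times\{\varphi_2(c)\}.\tag{7}$$
Define $s_{c'}$ in the same way.

By (5) and the flatness of $\pi$, there is a Koszul resolution
$$0\to M(-\pi^*\Theta_c-\pi^*\Theta_{c'})\to M(-\pi^*\Theta_c)\oplus M(-\pi^*\Theta_{c'})\to I_{\pi^{-1}Z_x}M\to0.$$
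The first term is an exterior product of two line bundles of degree $1-n<0$, so its $H^0$ and $H^1$ vanish. Each middle summand has bidegree $(1,1)$, so it has a one-dimensional space of sections. It follows that
$$s_c,\ s_{c'}\text{ is a basis of }\Lambda\otimes_{k(x)}\Omega.\tag{8}$$

### 3.5. The space $\mathcal S$ is zero

Suppose that $0\ne F\in\mathcal S$. By (8), $F$ is a linear combination of $s_c$ and $s_{c'}$. Both vanish at $(\varphi_1(c),\varphi_2(c'))$. Since $c$ is generic, $F$ vanishes on the image $B$ of $(\varphi_1,\varphi_2\iota):C\to A$.

We first compute the class of $B$. Up to a translation and signs on the two factors, $B$ is the image of a theta divisor $\Theta\cong C$ under $\pi^\dagger$. The map $\pi^\dagger|_\Theta$ is separable because $\varphi_1$ is. It is generically injective because $\Theta$ meets each of its nontrivial translates in a finite set. So it is birational onto its image.

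Now $(\pi^\dagger)^*\Theta_A\equiv n\Theta$ and $\deg\pi^\dagger=n^2$. Pushing forward gives $B\equiv n\Theta_A$. Thus $\operatorname{div}F-B$ is effective and numerically equivalent to $\Theta_A$, so it is a translate of $\Theta_A$. In particular, $F$ vanishes on a curve $H=E_1\times\{Q_0\}$ with $Q_0\in E_2(\bar k)$.

Neither $s_c$ nor $s_{c'}$ vanishes identically on $H$. Indeed, $\pi(H)$ has genus $1$, and $\varphi_2(c),\varphi_2(c')$ are not defined over $\bar k$. So the two restrictions to $H$ are proportional, and (7) gives
$$\pi^*\Theta_c|_H+(\varphi_1(c))=\pi^*\Theta_{c'}|_H+(\varphi_1(c')).$$
The divisors $\pi^*\Theta_c|_H$ and $\pi^*\Theta_{c'}|_H$ therefore have a common part of degree at least $n-1\ge2$.

Since $\pi$ embeds $H$ in $J$, equation (5) forces $Z_x\subset\pi(H)$. But $\pi(H)$ is a smooth curve defined over $\bar k$, while the slope $x$ is transcendental over $k$. This is a contradiction, so $\mathcal S=0$.

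### 3.6. The operator and its eigenvectors

By (4), $\mu$ is injective. By (3) and (7),
$$\nu(s_c)=-y(c)\mu(s_c),\qquad\nu(s_{c'})=-y(c')\mu(s_{c'}).$$
By (8), the image of $\nu$ lies in the image of $\mu$ after extension to $\Omega$, and hence also over $k(x)$. So $Y=-\mu^{-1}\nu$ is well defined. Its eigenvalues are $y(c)$ and $y(c')$, with eigenvectors $s_c$ and $s_{c'}$. Its characteristic polynomial therefore gives the model (6).

It remains to compute the rank of $s_c$. By (7), $s_c$ is the product of a section on each factor with a section $\theta\in H^0(L_1)\otimes H^0(L_2)$, where $\deg L_j=n$ and $\operatorname{div}\theta=\pi^*\Theta_c$. So $s_c$ and $\theta$ have the same rank $e$, with $1\le e\le n$.

Let $W\subset H^0(L_1)$ be the image of $\theta:H^0(L_2)^\vee\to H^0(L_1)$. The divisor of $\theta$ is invariant under the group scheme $\Gamma$. So, over any $\Omega$-algebra, a pair of theta group elements lying above $(T,\alpha T)$ multiplies $\theta$ by a unit. Hence $W$ is stable under the theta group scheme of $L_1$.

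Commutators act on $W$ by the scalars $e_n(T,T')$, and they have determinant $1$. So the $e$-th power of the Weil pairing is trivial. Since the pairing is perfect, $e$ kills $E_1[n]$, and $e=n$. The two kernels of $s_c$ are therefore lines, and (7) identifies them as stated. This proves Theorem 1. ∎

### 3.7. Derivation of formula (1)

Suppose that $2n\ne0$ in $k$. Choose parameters $\tau_j$ that are additive modulo terms of degree $3$ and satisfy $\partial_j\tau_j(O_j)=1$. Take $t_1=\tau_1/n$ and $t_2=\tau_2$, and let $\tilde\alpha$ be the locally constant extension of $\alpha$. Taylor's formula shows that the two definitions of $\Lambda$ agree and that
$$\mu(F)=\partial_2F|_\Gamma,\qquad\nu(F)=\tfrac12(\partial_1+x\partial_2)^2F|_\Gamma.$$
Negation sends $Z_{x,y}$ to $Z_{x,-y}$, so $y(c')=-y(c)$ and $h=0$. Rescaling $Y$ and $y$ by $2$ gives (1).

**Example.** Take $k=\mathbb F_7$, $n=3$, and $E_1=E_2:v^2=u^3+2$, with $\partial u=2v$. Let $\alpha$ fix $(3,1)$ and negate $(0,3)$. A basis of $\Lambda$ is
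$$\begin{aligned}
F^-={}&v_1(u_2-2xu_2^2)+v_2(2u_1^2-xu_1),\\
F^+={}&3x^2(1+u_1u_2)+(x^3+1)(xu_1+u_2)+(4x^3-2)u_1^2+(4x-2x^4)u_2^2\\
&+(4x-x^4)u_1^2u_2+(4x^3-1)u_1u_2^2+5x^2v_1v_2.
\end{aligned}$$
Equation (1) gives $YF^-=-2F^+$ and $YF^+=-(x^6+x^3+1)F^-$. The curve is $y^2=2(x^6+x^3+1)$. It has $10$ points over $\mathbb F_7$, as it must because $\#E_j(\mathbb F_7)=9$. Its quadratic twist has $6$.

## 4. Proof of Theorem 2

Call a cover $\varphi:C\to E$ *optimal* if $\varphi^*$ is a closed embedding. By Theorem 1 and Lemma 3, it suffices to classify the optimal covers of degree $4$ over $k$. They are separable.

### 4.1. Two lemmas

**Lemma 6.** *After translation by a point of $E(k)$, an optimal cover of degree $4$ satisfies $\varphi^*O\sim2K_C$ and $\varphi\iota=-\varphi$.*

*Proof.* Let $W\in C(\bar k)$ be a Weierstrass point. Then $\varphi\iota=2\varphi(W)-\varphi$, so the fibre $D=\varphi^*(\varphi(W))$ is $\iota$-invariant. The class $[D-4W]$ lies in $E_2=\ker\varphi_*$ and equals its own negative. So it lies in $E_2[4]\subset\varphi^*E$.

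Since $4W\sim2K_C$, the rational class $[\varphi^*O-2K_C]$ also lies in $\varphi^*E$. As $\varphi^*$ is a closed embedding, this class comes from $E(k)$, and a translation makes it zero. Every member of $|2K_C|$ is $\iota$-invariant, so then $\varphi\iota=-\varphi$. ∎

For such a cover, a Weierstrass coordinate $U$ on $E$ pulls back to
$$U=p/q^2,$$
where $p,q$ are coprime binary forms over $k$ of degrees $4$ and $2$. We write forms as polynomials in the hyperelliptic coordinate $x$. The pullback of an invariant differential $\omega$ vanishes on the fibre over one point $x_0\in\mathbb P^1(k)$. That fibre is the different of $\varphi$.

**Lemma 7.** *A separable cover of degree $4$ with $\varphi\iota=-\varphi$ fails to be optimal if and only if $U$ is invariant under an involution of $\mathbb P^1_{\bar k}$. Any such involution fixes $x_0$.*

*Proof.* Work over $\bar k$. By duality, $\varphi$ fails to be optimal exactly when it factors through an isogeny of degree greater than $1$. That degree must be $2$. By Riemann–Hurwitz, this is equivalent to the existence of an involution $\sigma$ of $C$ with $\varphi\sigma=\varphi$.

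Such a $\sigma$ differs from $\iota$ and fixes $\varphi^*\omega$. So it induces an involution of $\mathbb P^1$ fixing $U$ and $x_0$. Conversely, an involution fixing $U$ extends to $\bar k(C)=\bar k(x)\otimes_{\bar k(U)}\bar k(E)$, acting trivially on $\bar k(E)$. ∎

### 4.2. Characteristic different from 2

The polynomials in (A) satisfy the following identity in $\mathbb Z[a,b,c,x]$, which can be checked by expansion:
$$q^6g(p/q^2)=r^2f.\tag{9}$$
Also $p'q-2pq'=-xr$, and the leading coefficient of $g$ is $256\operatorname{Res}(p,q)$.

*The listed covers are optimal.* The hypotheses and (9) give a cover of degree $4$ with $dU/V=-x\,dx/y$. So $x_0=0$. In the coordinate $\xi=1/x$,
$$U=\frac{b\xi^4+a\xi^2+\xi}{(c\xi^2+1)^2},$$
and an involution fixing $x_0$ has the form $\xi\mapsto\lambda-\xi$. Suppose it preserves $U$. If $c\ne0$, it permutes the two poles, so $\lambda=0$. If $c=0$, then $b\ne0$, and the coefficient of $\xi^3$ gives $\lambda=0$. But $U$ is not even. So the cover is optimal by Lemma 7.

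*Every optimal cover is listed.* Normalize $\varphi$ by Lemma 6 and put $x_0=0$. Write $E:V^2=G(U)$ and $C:y^2=F(x)$. The function $Vq^3$ is an anti-invariant section of $6K_C$, so $V=yr_0/q^3$ for a cubic form $r_0$. Computing $dU/V$ shows that $p'q-2pq'$ is a nonzero constant multiple of $xr_0$. In particular,
$$p'(0)q(0)=2p(0)q'(0).$$
If $q(0)\ne0$, a substitution $x\mapsto x/(1+\lambda x)$ removes the linear term of $q$, and then $p'(0)=0$. If $q(0)=0$, then $p(0)\ne0$ and $q'(0)=0$, and such a substitution removes the linear term of $p$. So we may assume that neither form has a linear term.

The coefficient of $x^2$ in $q$ is nonzero, because otherwise $\varphi$ would ramify above $\infty\neq x_0$. So we may take $q=x^2+c$. Translate $U$ to remove the $x^4$ term of $p$. The $x^3$ term is nonzero by Lemma 7. After scaling $U$ we have $p=x^3+ax^2+b$, and $r_0$ is proportional to $r$.

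Let $e_1,e_2,e_3$ be the roots of $G$. The quartic forms $p-e_iq^2$ are pairwise coprime, and their product is proportional to $r^2F$. Their roots of odd multiplicity are therefore the six Weierstrass points, and each quartic has an even number of them.

Since $\ker\varphi_*$ is an elliptic curve, $\varphi_*$ maps $J[2]$ onto $E[2]$. Differences of Weierstrass points generate $J[2]$, so these points have at least three distinct images. Hence each quartic has exactly two roots of odd multiplicity. It therefore has a multiple root, which must be a root of $r$.

Now (9) gives $g(e_i)=0$ for $i=1,2,3$. Since $p,q$ are coprime, $g$ has degree $3$. So $G=g/d$ for some $d\in k^\times$, and rescaling $y$ gives (A).

### 4.3. Characteristic 2

Write $\wp(w)=w^2+w$. We use the standard theory of Artin–Schreier curves $\wp(w)=\psi(x)$ over $\bar k$. By adding terms $\wp(v)$ to $\psi$, each pole can be removed or given odd order $m_i$. The remaining poles are the branch points, and the genus is $-1+\frac12\sum(m_i+1)$. A polar part $\beta\tau^{-2}+\gamma\tau^{-1}$ is removable if $\beta=\gamma^2$, and otherwise reduces to a simple pole.

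Let $\varphi$ be optimal and normalized by Lemma 6. Write $C:y^2+hy=F$, with $h$ a cubic form, whose roots are the branch points of $x$. Let $a_i$ be the Weierstrass coefficients of $E$. We have $dU/(a_1U+a_3)=\ell\,dx/h$ for a linear form $\ell$ vanishing at $x_0$. Thus
$$hp'=\ell\,(a_1p+a_3q^2).\tag{10}$$
Here $p'$ is a nonzero quadratic form, equal to $\rho^2$ for a linear form $\rho$ over $\bar k$.

The form $q$ has distinct roots. Otherwise every point of $\varphi^*O$ would be wildly ramified, and the different would have degree at least $4$.

**The ordinary case.** Write $E:V^2+UV=U^3+a_2U^2+a_6$ with $a_6\ne0$. With $w=V/U$, the curve $C$ is
$$\wp(w)=U+a_2+a_6/U^2.\tag{11}$$
Over $\bar k$ we may replace the last term by $\sqrt{a_6}/U$. Equation (10) reads $h\rho^2=\ell p$. So $\rho\mid p$, and then $\rho^2\mid p$ because $p'=\rho^2$. Hence $p=p'm$ and $h=\ell m$ for a quadratic form $m$ over $k$.

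Suppose that $\ell\nmid q$. Then neither root of $q$ is a branch point. Move these roots to $0$ and $\infty$ over $\bar k$. Both poles of $U$ are removable, so $U=\wp(\beta x+\gamma/x)+\text{const}$ with $\beta\gamma\ne0$. This is invariant under $x\mapsto\gamma/(\beta x)$, contrary to Lemma 7.

So $\ell\mid q$, and both roots of $q$ are rational. Put $x_0=\infty$ and put the other root at $0$. After scaling $x$,
$$U=(x^2+b)m/x^2,\qquad m=ax^2+x+m_0,\qquad abm_0\ne0.$$
Since $0$ is not a branch point, $m_0=b$. Since $\infty$ is a branch point, $a\ne1$.

We have $m(\sqrt b)^2=bN$. If $N=0$, then $U$ has a triple zero and a simple zero. Together with the branch point $\infty$, these force the genus to be at least $3$. So $N\ne0$, and $\sqrt b$ is not a branch point.

Let $\beta\tau^{-2}+\gamma\tau^{-1}$ be the polar part of $1/U$ at $\sqrt b$, so that $\beta\ne0$. Removability requires $\sqrt{a_6}\,\beta=a_6\gamma^2$, which has at most one nonzero solution $a_6$. The identity
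$$U+\frac{bN^3}{U^2}=\wp\Big(\frac bx+\frac{bN}{x^2+b}\Big)+ax^2+x+ab+b+\frac{bN(ax+ab+b)^2}{m^2}\tag{12}$$
shows that this solution is $a_6=bN^3$. To check (12), put $z=x^2+b$ and use $x^4=z^2+b^2$ and $m^2=a^2z^2+z+bN$. Substituting (12) into (11), with $d=a_2+ab+b$, gives (B).

Conversely, take parameters as in (B). The right side of (11) reduces to a function with three simple poles, at $\infty$ and at the two roots of $m$. So $C$ has genus $2$, the cover has degree $4$, and $\varphi^*\omega=dx/m$. Thus $x_0=\infty$. An involution preserving $U$ and fixing $\infty$ must also fix the other pole $0$. No involution in characteristic $2$ fixes two points, so the cover is optimal.

**The supersingular case.** Now $a_1=0$ and $a_3\neq0$. Since $E_2[4]\cong E[4]$, the curve $E_2$ is also supersingular, and $J(\bar k)$ has no point of order $2$. So $C$ has a single Weierstrass point, and $h$ is proportional to the cube of a linear form.

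By (10), that form is $\ell$, and $q$ is proportional to $\ell\rho$. Put $x_0=\infty$ and put the other root of $q$ at $0$. After translating $U$ and scaling $x$,
$$U=ax^2+x+e/x^2,\qquad ae\ne0.$$
Put $b=a_3$. The polar part of $U^3+a_2U^2+a_4U+a_6$ at $0$ is
$$e^3x^{-6}+a_2e^2x^{-4}+e^2x^{-3}+(ae^2+a_4e)x^{-2}.$$
Since $0$ is not a branch point, this equals $L^2+bL$ for some $L=l_3x^{-3}+l_2x^{-2}+l_1x^{-1}$ over $\bar k$. Comparing coefficients gives
$$l_1=0,\quad l_3^2=e^3,\quad bl_3=e^2,\quad l_2^2=a_2e^2,\quad bl_2=ae^2+a_4e.$$
Hence $e=b^2$, $l_3=b^3$ and $l_2\in k$. Replacing $V$ by $V+(l_2/e)U$ makes $a_2=0$ and $a_4=ab^2$. Setting $y=V+b^3/x^3$ and $d=a_6$ gives (C).

Conversely, the right side of the equation of $C$ in (C) reduces to a single pole of order $5$. So $C$ has genus $2$. The cover has degree $4$ and $\varphi^*\omega=dx/b$, so $x_0=\infty$. It is optimal by the same argument as in the ordinary case. This proves Theorem 2. ∎

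## References

- [BD] N. Bruin, K. Doerksen, *The arithmetic of genus two curves with (4,4)-split Jacobians*, Canad. J. Math. 63 (2011); arXiv:0902.3480.
- [BHLS] R. Bröker, E. Howe, K. Lauter, P. Stevenhagen, *Genus-2 curves and Jacobians with a given number of points*, arXiv:1403.6911.
- [Bo] O. Bolza, *Ueber die Reduction hyperelliptischer Integrale erster Ordnung und erster Gattung auf elliptische durch eine Transformation vierten Grades*, Math. Ann. 28 (1887).
- [CE] J.-M. Couveignes, T. Ezome, *Computing functions on Jacobians and their quotients*, arXiv:1409.0481.
- [Dj] M. Djukanović, *Families of (3,3)-split Jacobians*, arXiv:1811.10075.
- [Fi] T. Fisher, *On families of 13-congruent elliptic curves* (2019) and *On pairs of 17-congruent elliptic curves* (2021), preprints.
- [FK] G. Frey, E. Kani, *Curves of genus 2 covering elliptic curves and an arithmetical application*, Progr. Math. 89 (1991).
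- [Fr] S. Frengley, *On 12-congruences of elliptic curves*, arXiv:2208.05842.
- [GL] M. Gulbrandsen, M. Lahoz, *Schottky via the punctual Hilbert scheme*, arXiv:1410.4813.
- [HLP] E. Howe, F. Leprévost, B. Poonen, *Large torsion subgroups of split Jacobians of curves of genus two or three*, Forum Math. 12 (2000).
- [Ka] E. Kani, *The number of curves of genus two with elliptic differentials*, J. reine angew. Math. 485 (1997).
- [KS] E. Kani, W. Schanz, *Modular diagonal quotient surfaces*, Math. Z. 227 (1998).
- [Ku] A. Kumar, *Hilbert modular surfaces for square discriminants and elliptic subfields of genus 2 function fields*, arXiv:1412.2849.
- [Kuh] R. Kuhn, *Curves of genus 2 with split Jacobian*, Trans. Amer. Math. Soc. 307 (1988).
- [LR] D. Lubicz, D. Robert, *Computing separable isogenies in quasi-optimal time*, arXiv:1402.3628.
- [Ma] A. Maciocia, *A Fourier–Mukai approach to the enumerative geometry of principally polarized abelian surfaces*, arXiv:1107.2549.
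- [Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.
- [Sh] T. Shaska, *Degrees of genus-two split-Jacobian loci and Humbert-form reconstruction*, arXiv:2608.16426.
- [We] A. Weil, *Zum Beweis des Torellischen Satzes*, Nachr. Akad. Wiss. Göttingen (1957).
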